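# Diffusion coefficient and shear viscosity of a large periodic box from simulations of small ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a fixed weighted sum of results from periodic cells of at most $nN_0$ molecules equals the result for a cubic box of $n^3N_0$ molecules. The identity is exact for every quantity whose size dependence is a sum over wave vectors or over single periodic images. This includes the hydrodynamic theory behind the Yeh–Hummer and OrthoBoXY methods, and its extensions to finite times, sound modes and viscoelasticity. The weights are rational numbers that do not depend on the fluid. If the largest run contains $N$ molecules, the hydrodynamic error of the uncorrected diffusion coefficient falls as $N^{-1}$ instead of $N^{-1/3}$. After the usual extrapolation, the worst-case errors of the diffusion coefficient and viscosity also have three times their former exponents. We prove that these rates are optimal and that no analysis of cells of fixed shape can reach them.

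## I. Introduction

The self-diffusion coefficient and shear viscosity are standard tests of a molecular model of water. Their computation is complicated by the periodic boundaries, which in a cubic box of side $L$ lower the diffusion coefficient according to [1,2]

$$D_{PBC}=D_0-\frac{\xi k_BT}{6\pi\eta L},\qquad \xi=2.837297. \tag{1}$$

Tazi *et al.* [3] fitted this law to boxes of up to 4096 SPC/E, 2048 TIP4P/2005 and 512 Dang–Chang molecules. They obtained $D_0$ and $\eta$ for each model and confirmed the viscosities by Green–Kubo calculations.

Equation (1) has since been extended to rectangular boxes [4,5]. The OrthoBoXY method chooses an aspect ratio at which the correction vanishes in two directions, and obtains $D_0$ and $\eta$ from one run [6]. It has recently been tested on fifteen liquids [7]. Corrections at finite time or frequency have also been derived, but they require the viscous response of the fluid as input [8,9]. The Green–Kubo viscosity has size effects of its own [10]. Each of these corrections removes a term of assumed form. Whatever the assumed form misses is still governed by a box length of order $N^{1/3}$.

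In the present work we replace this length by one of order $N$, without assuming the form of the error. We combine simulations in triclinic supercells of one small box, with weights chosen so that the unwanted periodic images cancel. The work is analytical: it improves the determination of $D_0$ and $\eta$, and reports no simulation and no new value for any water model.

The closest earlier idea is that of Lloyd-Williams and Monserrat [11]. They showed that each wave vector of an $n\times n\times n$ grid fits in a non-diagonal supercell of at most $n$ primitive cells, and used this to compute phonons one wave vector at a time. A measured transport coefficient is instead a total over all modes of the cell, so the overlaps between cells must be removed. The group-theoretical identity that does this is a case of Artin's induction theorem, and for prime $n$ it involves a Hecke operator [12]. Twist averaging [13] and the combination technique for sparse grids [14] are related in spirit. What we add is the resulting estimator of transport coefficients, its error bounds and its optimality.

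## II. Methods

The base box is a cube of side $L$ with $N_0$ molecules and lattice $\Lambda=L\mathbb Z^3$. All cells have the same density, temperature and interactions. A cell with lattice $\Lambda'$ has volume $V'$ and reciprocal lattice $\Lambda'^*$.

We call a quantity *additive* if

$$O(\Lambda')=O_{\rm loc}+\frac1{V'}\sum_{\mathbf k\in\Lambda'^*}\varphi(\mathbf k), \tag{2}$$

where the sum converges absolutely and neither $O_{\rm loc}$ nor $\varphi$ depends on the cell. The function $\varphi$ is otherwise arbitrary. It may be a tensor, may depend on time, and need not be known. The infinite-system value is $O_{\rm loc}+\int\varphi\,d^3k/(2\pi)^3$.

The theory of Refs. [1,2,4–6] is of this form, with

$$\varphi(\mathbf k)=\frac{k_BT\,F(k)}{\eta k^2}\,(\mathbf I-\hat{\mathbf k}\hat{\mathbf k}),\qquad \varphi(0)=0, \tag{3}$$

where $F$ is a form factor. It remains additive if $\eta$ depends on wave vector or frequency, or if longitudinal modes are included [8,9]. The two-mode contributions to the velocity and stress autocorrelation functions [15], evaluated with bulk coefficients, are additive at every time. The value $\varphi(0)$ accommodates any term proportional to $1/V'$, such as the leading ensemble correction [16].

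To define the cells, let $n$ be a power of a prime $p$, and let

$$G=(n\Lambda)^*/\Lambda^*\simeq(\mathbb Z/n\mathbb Z)^3 .$$

The elements of $G$ are the wave vectors of the box of side $nL$, taken modulo those of the base box. A cyclic subgroup $C\subset G$ of order $m$ is generated by a vector $2\pi\mathbf h/(mL)$ with integer $\mathbf h$. We associate with it the lattice

$$\Lambda_C=\{L\mathbf u:\ \mathbf u\in\mathbb Z^3,\ \mathbf h\cdot\mathbf u\equiv0 \pmod m\}. \tag{4}$$

Its reciprocal lattice is the union of the $m$ classes in $C$, and its cell holds $mN_0\le nN_0$ molecules.

After permuting the axes, the generator can be chosen as $\mathbf h=(1,h_2,h_3)$. The cell vectors are then

$$L(m,0,0),\qquad L(-h_2,1,0),\qquad L(-h_3,0,1).$$

This is an ordinary triclinic cell. No image is closer than $L$, so one cut-off serves for all runs.

The weight of the cell is

$$w_C=\frac{m}{n^3}\,a_C,\qquad
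a_C=\begin{cases}1,& m=n,\\ 1-p^2,&1<m<n,\\ -p^2-p,& m=1.\end{cases} \tag{5}$$

We write $O_n=\sum_Cw_C\,O(\Lambda_C)$ for the weighted sum.

For an isotropic fluid, cells related by a symmetry of the cube have the same three-dimensional mean-squared displacement. They also have the same average of the three off-diagonal stress autocorrelations, taken in the axes of the base cube. One run per symmetry class is therefore enough (Table I).

**Table I.** Cells and weights for $n=2$ (four runs) and $n=4$ (ten runs). Each weight is to be multiplied by the number of equivalent cells.

| Molecules | $\mathbf h$ | Equivalent cells | $w$, $n=2$ | $w$, $n=4$ |
|---|---|---|---|---|
| $N_0$ | base cube | 1 | $-3/4$ | $-3/32$ |
| $2N_0$ | 100, 110, 111 | 3, 3, 1 | $1/4$ | $-3/32$ |
| $4N_0$ | 100, 110, 111, 120, 112, 122 | 3, 6, 4, 6, 6, 3 | – | $1/16$ |

The cells needed for $n/p$ are among those needed for $n$. One set of runs thus gives $O_n,O_{n/p},\dots,O_1$.

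## III. Results

We first show that the weighted sum reproduces the large box.

**Theorem 1.** *For every additive quantity,*

$$O_n=O(n\Lambda). \tag{6}$$

*The same holds for any absolutely convergent image sum $O(\Lambda')=\sum_{\mathbf v\in\Lambda'}f(\mathbf v)$.*

*No combination of supercells with at most $nN_0$ molecules reproduces, for all additive quantities, a cube of side greater than $nL$. If arbitrary cells of volume at most $nL^3$ and image distance at least $L$ are allowed, the side cannot exceed $2nL/\sqrt3$.*

*Proof.* Every non-trivial cyclic subgroup $C$ has a unique maximal subgroup $pC$, which we call its parent. The cyclic subgroups thus form a rooted tree, in which the descendants of $C$ are the cyclic subgroups containing it.

We count the children of each vertex.

- The root has $(p^3-1)/(p-1)=p^2+p+1$ children, the subgroups of order $p$.
- A subgroup of order $n$ has none.
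- Let $C$ have order $1<m<n$ and $g$ generators. Each generator equals $px$ for exactly $p^3$ elements $x\in G$. These $gp^3$ elements are the generators of the children of $C$. Each child has $pg$ generators, so there are $p^2$ children.

In every case, $a_C$ is one minus the number of children. Summing $a_C$ over a vertex and all its descendants gives the number of vertices minus the number of edges of a tree, which is one.

Apply this to the subgroup generated by any $\mathbf k\in G$. It gives $\sum_{C\ni\mathbf k}a_C=1$. Since the cell $\Lambda_C$ has volume $V_C=mL^3$,

$$\sum_C\frac{w_C}{V_C}\,\mathbb 1[\mathbf k\in\Lambda_C^*]=\frac{1}{(nL)^3}\,\mathbb 1[\mathbf k\in(n\Lambda)^*]. \tag{7}$$

Outside $(n\Lambda)^*$ both sides vanish, so Eq. (7) holds for every wave vector, including zero.

For $\mathbf v\in\Lambda$, the average of $e^{i\mathbf k\cdot\mathbf v}$ over $C$ is $\mathbb 1[\mathbf v\in\Lambda_C]$. Multiplying Eq. (7) by $e^{i\mathbf k\cdot\mathbf v}$ and summing over $G$ therefore gives

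$$\sum_Cw_C\,\mathbb 1[\mathbf v\in\Lambda_C]=\mathbb 1[\mathbf v\in n\Lambda]. \tag{8}$$

At $\mathbf v=0$ this shows that the weights sum to one. Equation (6) follows from Eq. (7) for mode sums and from Eq. (8) for image sums.

For the last two statements, choose $\varphi$ concentrated on a shortest non-zero wave vector of the target cube. That vector must belong to the reciprocal lattice of at least one cell used.

A supercell of volume $mL^3$ has a lattice containing $m\Lambda$. Its non-zero wave vectors therefore obey $k\ge2\pi/(mL)\ge 2\pi/(nL)$.

In an arbitrary cell, a shortest wave vector corresponds to lattice planes of spacing $2\pi/k$. Each plane has an area of at least $\sqrt3L^2/2$ per site. Hence $nL^3\ge(\sqrt3L^2/2)(2\pi/k)$, or

$$k\ge\frac{\sqrt3\,\pi}{nL}. \tag{9}$$

These two bounds give the stated limits. ∎

Equation (8) shows the mechanism: all images cancel except those of the large box. Because it applies at each time, the whole mean-squared displacement or stress autocorrelation function can be combined before any fit or integration. For $n=2$ the rule is

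$$O(2\Lambda)=\tfrac14\left[3O_{100}+3O_{110}+O_{111}-3O(\Lambda)\right]. \tag{10}$$

This can be checked against known lattice sums. In a non-cubic cell, the direction-averaged diffusion coefficient obeys Eq. (1) with $\xi/L$ replaced by the Madelung constant $\zeta$ of the lattice. For a square prism of side $b$ and height $c$, summation by planes gives

$$\zeta=\frac{3.900265}{b}-\frac{\pi c}{3b^2}-\frac{4\pi}{b^2}\sum_{\mathbf q\ne0}\frac1{q(e^{qc}-1)},$$

where $\mathbf q$ runs over the planar reciprocal lattice and the first term is the square-lattice constant [17].

Cell 100 has $(b,c)=(L,2L)$ and $\zeta L=1.80584$. Cell 110 has $(b,c)=(\sqrt2L,L)$ and $\zeta L=2.15884$. Cell 111 is face-centred cubic, with $\zeta L=2.88828/2^{1/3}=2.29243$ [18]. Equation (10) gives $1.4186$, which is $\xi/2$ as required.

We now turn to the infinite-system limit. From here on $n$ is a power of two, and $D$ is averaged over directions.

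Let $\mathcal S(s,K)$ be the set of functions $\psi$ that vanish at the origin, decrease rapidly at infinity, and satisfy

$$|\partial^\beta\psi(\mathbf k)|\le K\,k^{-s-|\beta|}\qquad(\mathbf k\neq0,\ |\beta|\le4). \tag{11}$$

A fluid with $\varphi\in\mathcal S(2,K)$ has a response no more singular than that of Stokes flow, with no specified form. If the leading term is taken to be that of Stokes flow, we write

$$\varphi(\mathbf k)=\frac{2k_BT}{3\eta k^2}\,\theta(k)+\psi(\mathbf k),\qquad\psi\in\mathcal S(s,K),\quad0\le s<2. \tag{12}$$

Here $\theta$ is a fixed smooth cut-off equal to one near the origin, $\varphi(0)=0$, and $\psi$ contains everything that Eq. (1) omits.

Finite molecular size and a $k^2$ term in the viscosity correspond to $s=0$. The $k^{1/2}$ term in the viscosity predicted by mode-coupling theory [19] corresponds to $s=3/2$. An additional $1/V'$ term would not change the rates below.

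**Theorem 2.**

*(a) If $\varphi\in\mathcal S(2,K)$, then $|D_n-D_0|\le c_1K/(nL)$, where $c_1$ is an absolute constant.*

*(b) Under Eq. (12), the estimates*

$$\hat D_0=2D_n-D_{n/2},\qquad \frac1{\hat\eta}=\frac{6\pi nL}{\xi k_BT}\,(D_n-D_{n/2}) \tag{13}$$

*have errors $O((nL)^{s-3})$ and $O((nL)^{s-2})$, respectively.*

*(c) Consider any procedure, linear or not, that uses exact diffusion coefficients from any number of cells whose non-zero wave vectors all satisfy $k\ge\kappa$. Its worst-case error over the class is at least $c_2K\kappa^{3-s}$ for $D_0$, with $s=2$ in case (a). In case (b) it is at least $c_2K\kappa^{2-s}/k_BT$ for $1/\eta$. The constant $c_2>0$ does not depend on $\kappa$.*

*Proof.* We first show that, for a cube of side $\ell$ and $\psi\in\mathcal S(s,K)$ with $0\le s\le2$,

$$\left|\frac1{\ell^3}\sum_{\mathbf k}\psi(\mathbf k)-\int\psi\,\frac{d^3k}{(2\pi)^3}\right|\le c_1K\ell^{\,s-3}. \tag{14}$$

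Use a smooth dyadic partition of unity to write $\psi=\sum_{j\in\mathbb Z}\psi_j$, with $\psi_j$ supported in $2^{j-1}\le k\ell\le2^{j+1}$. The pieces with $j\le1$ contain no wave vector of the box, because $4<2\pi$. By Eq. (11), their total integral is $O(K\ell^{s-3})$.

For $j\ge2$, four integrations by parts bound the inverse Fourier transform of $\psi_j$ at $\mathbf v$ by a constant times $K(2^j/\ell)^{-1-s}v^{-4}$. By Poisson's formula, the difference between the sum and the integral of $\psi_j$ is the sum of this transform over the non-zero lattice vectors. It is therefore $O(K2^{-j(1+s)}\ell^{s-3})$. Summing over $j$ proves Eq. (14).

Part (a) follows from Eq. (14) and Theorem 1 with $\ell=nL$.

For part (b), the first term of Eq. (12) produces the correction in Eq. (1), up to a remainder smaller than any power of $1/\ell$. Indeed, $(1-\theta)/k^2$ is smooth, vanishes near the origin, and has a Fourier transform that decreases rapidly at large distance. Thus

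$$D_n=D_0-\frac{\xi k_BT}{6\pi\eta\,nL}+O((nL)^{s-3}),$$

and likewise for $n/2$. Substitution in Eq. (13) proves (b).

For part (c), we construct two fluids that give identical data. Fix a non-zero, non-negative, smooth radial function $\chi$ supported in $1/2<k<1$, small enough that

$$\psi(\mathbf k)=K\kappa^{-s}\chi(k/\kappa)$$

belongs to $\mathcal S(s,K)$. The choices $\psi$ and $0$ give the same result in every permitted cell. Their values of $D_0$ differ by a fixed positive multiple of $K\kappa^{3-s}$. Any procedure errs by at least half this difference for one of them.

For the viscosity, start from $\psi=0$. Increase $1/\eta$ by $\delta$ and set

$$\psi(\mathbf k)=-\frac{2k_BT\,\delta}{3k^2}\,\theta(k)\,[1-\chi_0(k/\kappa)],$$

where $\chi_0$ is smooth, equal to one below $1/2$ and zero above $1$. The total $\varphi$ is unchanged for $k\ge\kappa$, so the data are again identical. This $\psi$ vanishes for $k<\kappa/2$. It therefore satisfies Eq. (11) when $\delta$ is a sufficiently small fixed multiple of $K\kappa^{2-s}/k_BT$. ∎

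The lower bounds also hold when each Cartesian component of the diffusion tensor is measured. It suffices to multiply the first construction by $\mathbf I$, and to replace $2/3$ by $\mathbf I-\hat{\mathbf k}\hat{\mathbf k}$ in the second. The bound on $D_0$ holds even if $\eta$ is known exactly.

Table II expresses these results in terms of the largest system simulated, $N=nN_0$. For cells of fixed shape, including cubes and the OrthoBoXY cell, $\kappa$ is of order $N^{-1/3}$. For arbitrary cells with image distance at least $L$, Eq. (9) gives $\kappa$ of order $N^{-1}$. The weighted sum attains the resulting bound.

**Table II.** Worst-case systematic errors for additive quantities, at fixed base box.

| Method | $D_0$, no model | $D_0$, using Eq. (12) | $1/\eta$, using Eq. (12) |
|---|---|---|---|
| Any analysis of fixed-shape cells (lower bound) | $N^{-1/3}$ | $N^{-(3-s)/3}$ | $N^{-(2-s)/3}$ |
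| Present method (upper bound) | $N^{-1}$ | $N^{-(3-s)}$ | $N^{-(2-s)}$ |
| Any cells with image distance $\ge L$ (lower bound) | $N^{-1}$ | $N^{-(3-s)}$ | $N^{-(2-s)}$ |

For $s=0$, the exponents improve from $1$ to $3$ for $D_0$, and from $2/3$ to $2$ for the viscosity. Any more elaborate fit in the box length can also be applied to the values $D_n,D_{n/2},\dots$, and benefits from the same increase in length.

A real liquid is not exactly additive, since a molecule can be correlated with several images at once. Such effects appear in diagrammatic theories of periodic systems [20,21].

Consider a connected diagram with one vertex fixed, the others integrated over the cell, and each bond summed over periodic images. Unfolding the bonds of a spanning tree extends the integrals to all space. One lattice sum remains for each independent loop, with a summand that does not depend on the cell. Grouping terms by the subgroup $M$ that these loop vectors generate gives

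$$O(\Lambda')=\sum_{M\subset\Lambda'}W(M). \tag{15}$$

The Mayer expansion for interactions of range below $L/2$ has this form, diagram by diagram. Trees and single rings contribute only subgroups of rank at most one.

For a subgroup $M\subset\Lambda$ of rank two or three, let $\iota(M)$ be the greatest common divisor of the $2\times2$ minors of its generators, in units of $L$. It is at most $|\mathbf u\times\mathbf v|/L^2$ for any independent $\mathbf u,\mathbf v\in M$.

**Theorem 3.** *If Eq. (15) converges absolutely and $n$ is a power of two, then*

$$|O_n-O(n\Lambda)|\le\frac6{n^2}\sum_{\operatorname{rank}M\ge2}\iota(M)\,|W(M)|. \tag{16}$$

*Proof.* Let $H\subset G$ consist of the wave vectors with $e^{i\mathbf k\cdot\mathbf v}=1$ for all $\mathbf v\in M$. The coefficient of $W(M)$ in $O_n$ is $\sum_{C\subset H}w_C$.

If $M$ has rank at most one, Eq. (8) shows that this coefficient is exactly the one in $O(n\Lambda)$. If $M\subset n\Lambda$, both coefficients are one. In all other cases the coefficient in $O(n\Lambda)$ is zero.

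Here $|a_C|=6$ for the trivial subgroup and $|a_C|\le3$ otherwise. A non-trivial cyclic subgroup of order $m$ has $m/2$ generators. The orders of all such subgroups of $H$ therefore sum to $2(|H|-1)$, and

$$\sum_{C\subset H}|w_C|\le\frac{6+6(|H|-1)}{n^3}=\frac{6|H|}{n^3}.$$

In Smith normal form, $M$ is generated by $d_1\mathbf e_1,d_2\mathbf e_2,d_3\mathbf e_3$ for a suitable basis of $\Lambda$, with $d_3=0$ allowed and $\iota=d_1d_2$. Then

$$|H|=\prod_i\gcd(d_i,n)\le\iota\,n,$$

which proves Eq. (16). ∎

For example, a term involving two perpendicular nearest images is multiplied by $-2/n^2$, which is $-1/8$ for $n=4$. When the sum in Eq. (16) is finite, all multiple-image terms together contribute $O(N^{-2})$.

That condition holds for each diagram with exponentially decaying bonds. For a complete liquid it is an assumption. It need not hold for products of long-ranged hydrodynamic sums, which Eq. (1) and OrthoBoXY also omit, and we claim no rate for those terms. The base box should therefore be large enough to accommodate the local structure of the liquid. Comparing Eq. (10) with one direct run of $8N_0$ molecules tests additivity for a given model.

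The weights amplify statistical noise by a bounded amount. There are $7n^2/4$ cells of positive weight $1/n^2$, and the weights sum to one. Hence $\sum_C|w_C|=5/2$ for every power of two.

Suppose that a run of $N'$ molecules and duration $t$ costs $N'^\alpha t$, and has variance proportional to $N'^{-\gamma}/t$ regardless of shape, with $\alpha\ge\gamma$. Give each independent run a duration proportional to $|w_C|N_C^{-(\alpha+\gamma)/2}$, where $N_C$ is its number of molecules. The product of cost and variance is then proportional to $\big(\sum_C|w_C|N_C^{(\alpha-\gamma)/2}\big)^2$. At equal variance,

$$\frac{\text{cost of the weighted sum}}{\text{cost of the large box}}\le\frac{25}{4}\,n^{-2(\alpha-\gamma)}. \tag{17}$$

The Green–Kubo viscosity has $\gamma\simeq0$ [7,22], so that $n=8$ gives about a tenfold saving even with a linear-scaling code. For diffusion with $\gamma=1$ and a cubic-scaling electronic-structure code, $n=4$ gives about a fortyfold saving. For $\alpha=\gamma=1$ there is no saving, and the cost can be up to 6.25 times larger. These figures depend on the stated noise model, whose independence of shape is an approximation.

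We finally relate the method to the systems of Ref. [3], whose smallest box had 64 molecules. With this base, the ten runs of Table I contain at most 256 molecules. For additive quantities they reproduce the largest SPC/E box of that study, with 4096 molecules.

For the Dang–Chang model, which was limited to 512 molecules, $n=8$ reproduces a box of 32 768 molecules. With the published viscosity of 0.78 cP, the term left to extrapolate in Eq. (1) falls from $0.32\times10^{-9}$ to $0.08\times10^{-9}\ \mathrm{m^2\,s^{-1}}$. This is below the published uncertainty of $0.09\times10^{-9}\ \mathrm{m^2\,s^{-1}}$ on $D_0$, and the reduction does not use the value of the viscosity.

## IV. Conclusion

We have shown that periodic cells of at most $nN_0$ molecules determine every additive quantity of a cubic box of $n^3N_0$ molecules. The same rational weights apply to the diffusion coefficient, the Green–Kubo viscosity and the underlying correlation functions at all times. The exponents of the worst-case finite-size errors are three times those attainable with cubic or OrthoBoXY cells. No choice of cells with the same bounds on volume and image distance improves them further.

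For the long-time diffusion coefficient of ambient water, Eq. (1) already describes the data of Ref. [3] well, and the benefit is a much weaker reliance on that equation. Larger benefits may be expected for expensive force models, and for time-dependent or viscoelastic properties whose corrections are not known in advance. The size of the non-additive remainder for particular liquids remains to be measured by simulation.
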